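\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage,mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\comm}{\mathsf{commROABP}}
\newcommand{\diag}{\mathsf{diagROABP}}
\newcommand{\WR}{\operatorname{WR}}
\newcommand{\DPD}{\operatorname{DPD}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
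\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bal}{\bar{\alpha}}
\newcommand{\uT}{\mathbf{u}^{\intercal}}

\title{On Simulating Commutative ROABPs by Diagonal ROABPs:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A read-once oblivious algebraic branching program (ROABP) is \emph{commutative} if its coefficient matrices commute, and \emph{diagonal} if they are diagonal. Ramya and Tengse (2022) proved that if Waring rank is polynomially bounded in the number of variables and the dimension of partial derivatives, then diagonal ROABPs simulate commutative ROABPs with polynomial overhead. Their argument rests on the duality theory of zero-dimensional ideals.

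We give a short, self-contained proof that uses only generalised eigenspaces, the exponential series and Lagrange interpolation. It also gives a better bound. Let $S(r,m)$ be the largest Waring rank of an $r$-variate polynomial whose partial derivatives span at most $m$ dimensions. We turn an $n$-variate commutative ROABP of width $w$ into a diagonal ROABP of width $(n+1)\,w\,S(w^2,w)$; the earlier bound was $nw^4\,S(w^2,w^2)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A recurring theme in algebraic complexity is to ask how much a model of computation loses when extra structure is imposed on it. \emph{Read-once oblivious algebraic branching programs} (ROABPs)~\cite{FS13} are a convenient setting for such questions. An ROABP of width $w$ computes a polynomial as
\[
  f(\bx)=\uT M_1(x_1)M_2(x_2)\cdots M_n(x_n)\,\bv ,
\]
where each $M_i$ is a univariate polynomial whose coefficients are $w\times w$ matrices. Requiring all these coefficients to commute gives \emph{commutative} ROABPs. Requiring them to be diagonal gives \emph{diagonal} ROABPs, which are just sums of $w$ products of univariates.

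Two familiar constructions pass from the first model to the second by interpolation. One is Ben-Or's formula for the elementary symmetric polynomials (see~\cite{SW01}), and the other is Saxena's duality trick for powers of linear forms~\cite{S08}. Ramya and Tengse~\cite{RT22} asked whether this can always be done efficiently.

\begin{question}\label{q:roabp}
Can every commutative ROABP with $n$ variables, individual degree $d$ and width $w$ be replaced by a diagonal ROABP of width $\mathrm{poly}(n,d,w)$?
\end{question}

They tied this to a question about two measures of a polynomial $h$: its \emph{Waring rank} $\WR(h)$, and its \emph{dimension of partial derivatives} $\DPD(h)$. The latter, due to Nisan and Wigderson~\cite{NW97}, is the standard tool for bounding the former from below. To quantify the gap between them, let
\[
  S(r,m):=\max\{\WR(h) : h\in\C[t_1,\ldots,t_r],\ \DPD(h)\le m\}.
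\]

\begin{question}\label{q:waring}
Is $S(r,m)$ bounded by a polynomial in $r$ and $m$?
\end{question}

The degree is not a separate parameter here, because $\deg h<\DPD(h)$ for $h\neq 0$. Question~\ref{q:waring} is recorded as open in the recent work~\cite{BLM+26}. The main theorem of~\cite{RT22} is the inclusion~\eqref{eq:RT} below, which shows that a positive answer to Question~\ref{q:waring} gives a positive answer to Question~\ref{q:roabp}.

\subsection{Our Results}

We give an elementary proof of the theorem of Ramya and Tengse, in a somewhat stronger form.

\begin{theorem}\label{thm:main}
For all $n,w\ge1$ and $d\ge 0$,
\begin{equation}\label{eq:new}
  \comm(n,d,w)\subseteq\diag\bigl(n,\,d,\,(n+1)\,w\,S(w^2,w)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:RT}
  \comm(n,d,w)\subseteq\diag\bigl(n,\,d,\,S(w^2,w^2)\,nw^4\bigr).
\end{equation}
\end{theorem}

\subsection{An overview of the proof}

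If the coefficient matrices are spanned by $\bB=(B_1,\ldots,B_r)$, then $f=\uT G(\bB,\bx)\,\bv$, where $G(\bt,\bx)$ is a product of $n$ linear forms in $\bt$, the $i$th of which involves only $x_i$. Substituting a \emph{point} for $\bt$ makes $G$ a product of univariates. So it is enough to write the functional $g\mapsto\uT g(\bB)\bv$, on polynomials of degree at most $n$, as a combination of a few evaluations of $g$. This takes three steps.
\begin{itemize}\itemsep0pt
\item Split $\bv$ into generalised eigenvectors. For each piece, a shift replaces the $B_j$ by matrices $N_j$ that act nilpotently on it.
\item For one such piece $\bv$, let $h(\bt)=\uT\exp(t_1N_1+\cdots+t_rN_r)\,\bv$, a polynomial. Differentiating in $t_j$ inserts a factor $N_j$. This gives both $\DPD(h)\le w$ and $\uT g(\bN)\bv=(g(\partial)h)(\bz)$.
\item Each term of a Waring decomposition of $h$ sees only the restriction of $g$ to one line. That restriction is determined by $n+1$ values.
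\end{itemize}

\subsection{Relation to earlier work}

The only earlier proof that we know is that of~\cite{RT22}, and we keep its plan: express $f$ through derivatives of a product $G$, then use Waring decompositions to trade derivatives for evaluations. The difference lies in how the derivatives are found. In~\cite{RT22} one forms the ideal of relations among the matrices, fixes a monomial order, and reduces $G$ to normal form. A theorem of Marinari, M\"oller and Mora~\cite{MMM93} then attaches a closed space of differential operators to each point of the variety, and a theorem of M\"oller and Stetter~\cite{MS95} recovers the normal form from these operators. Bhargava and Tengse~\cite{BT24} use the same machinery in the opposite direction, to build commutative ROABPs from partial derivatives.

We never need the normal form, only the single functional $g\mapsto\uT g(\bB)\bv$, and the operators representing it can be written down directly. So all of the above is replaced by Fact~\ref{fact:split} and Lemma~\ref{lem:exp}, each proved in a few lines.

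The ingredients are classical. Exponentials of commuting nilpotent matrices underlie the Hassett--Tschinkel correspondence~\cite{HT99}, and a linear functional of such an exponential is a known formula for a Macaulay inverse system~\cite[Theorem~5.1]{I12}; see also~\cite{M18} for the version with several eigenvalues. Truncated exponential series also appear in~\cite{S08,BT24}. Lemma~\ref{lem:eval} is a form of the standard link between Waring rank and evaluations, used in~\cite{P19,RT22}. Our contribution is the observation that these elementary facts suffice for the theorem, together with the improved bound. No cited result is used in the proof.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
The field is $\C$, and $[n]=\{1,\ldots,n\}$. For $\bt=(t_1,\ldots,t_r)$ and $\be\in\N^r$, write $\bt^{\be}=\prod_j t_j^{e_j}$, $\be!=\prod_j e_j!$ and $|\be|=\sum_j e_j$. For $\bc\in\C^r$, write $\langle\bc,\bt\rangle=\sum_j c_jt_j$. Given $g\in\C[\bt]$, the operator $g(\partial)$ is obtained by substituting $\partial_j=\partial/\partial t_j$ for $t_j$. Likewise, $g(\bN)$ is obtained by substituting commuting matrices $\bN=(N_1,\ldots,N_r)$.

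\begin{definition}[Commutative and diagonal ROABPs]
The class $\comm(n,d,w)$ consists of the polynomials
\[
  \uT M_1(x_1)\cdots M_n(x_n)\,\bv,\qquad
  M_i(x_i)=A_{i,0}+A_{i,1}x_i+\cdots+A_{i,d}x_i^d,
\]
where $\bu,\bv\in\C^w$ and the \emph{coefficient matrices} $A_{i,j}\in\C^{w\times w}$ commute pairwise. The order of the variables is therefore irrelevant. The class $\diag(n,d,w)$ is defined in the same way, with all the $A_{i,j}$ diagonal.
\end{definition}

Any sum $\sum_{\ell=1}^{W}\gamma_\ell\prod_{i=1}^n f_{\ell,i}(x_i)$ with $\deg f_{\ell,i}\le d$ lies in $\diag(n,d,W)$: take $M_i=\operatorname{diag}(f_{1,i},\ldots,f_{W,i})$, $\bu=(\gamma_1,\ldots,\gamma_W)$ and $\bv=(1,\ldots,1)$. A shorter sum can be padded with zero terms.

\begin{definition}[Waring rank and dimension of partial derivatives]
For $h\in\C[\bt]$, the \emph{Waring rank} $\WR(h)$ is the least number of terms of the form $\beta\,(b+\langle\bc,\bt\rangle)^{D}$, with $\beta,b\in\C$, $\bc\in\C^r$ and $0\le D\le\deg h$, that sum to $h$. This is the size of the smallest depth-$3$ powering circuit for $h$. The \emph{dimension of partial derivatives} $\DPD(h)$ is the dimension of the space $\{g(\partial)h : g\in\C[\bt]\}$.
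\end{definition}

Note that $S(r,m)$ is nondecreasing in $m$, and is at least $1$ when $m\ge1$.

\section{Algebraic structure of commuting matrices}
\label{sec:structure}

We begin with a textbook fact from linear algebra.

\begin{fact}\label{fact:split}
Let $B_1,\ldots,B_r\in\C^{w\times w}$ commute. Every $\bv\in\C^w$ can be written as $\bv_1+\cdots+\bv_q$ with $q\le w$, where for each $k\in[q]$ there is a point $\bal_k\in\C^r$ with $(B_j-\alpha_{k,j}I)^w\,\bv_k=\bz$ for all $j\in[r]$.
\end{fact}

\begin{proof}
Write $\C^w=V_1\oplus\cdots\oplus V_q$, with each $V_k$ nonzero and invariant under all the matrices, and with $q$ as large as possible. The space $V_k$ is the direct sum of the generalised eigenspaces of $B_j|_{V_k}$, and by commutativity these are again invariant under all the matrices. By maximality there is only one of them, with eigenvalue $\alpha_{k,j}$, say. Let $\bv_k$ be the component of $\bv$ in $V_k$.
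\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[From matrices to derivatives]\label{lem:exp}
Let $N_1,\ldots,N_r\in\C^{w\times w}$ commute, let $\bu,\bv\in\C^w$, and suppose that $N_j^w\bv=\bz$ for all $j$. Then there is a polynomial $h\in\C[t_1,\ldots,t_r]$ with $\DPD(h)\le w$ such that
\[
  \uT g(\bN)\,\bv=(g(\partial)h)(\bz)\qquad\text{for all } g\in\C[\bt].
\]
\end{lemma}

\begin{proof}
Put
\[
  \by(\bt):=\sum_{\be\in\N^r}\frac{\bt^{\be}}{\be!}\,\bN^{\be}\bv,
  \qquad h(\bt):=\uT\by(\bt).
\]
A term vanishes as soon as some $e_j\ge w$, so $\by$ is a vector of $w$ polynomials. Differentiating term by term gives $\partial_j\by=N_j\by$. Hence, for every $g$,
\[
  g(\partial)h=\uT g(\bN)\,\by(\bt).
\]
The right-hand side is a $\C$-linear combination of the $w$ entries of $\by$, so $\DPD(h)\le w$. Setting $\bt=\bz$ gives the stated identity, since $\by(\bz)=\bv$.
\end{proof}

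\section{Proof of the main theorem}
\label{sec:proof}

\subsection{From derivatives to evaluations}

\begin{lemma}\label{lem:eval}
For every $h\in\C[t_1,\ldots,t_r]$ and $n\ge 0$, there are a set $P\subset\C^r$ of at most $(n+1)\WR(h)$ points and weights $\gamma_{\bp}\in\C$ such that
\[
  (g(\partial)h)(\bz)=\sum_{\bp\in P}\gamma_{\bp}\,g(\bp)
  \qquad\text{for all } g\in\C[\bt]\text{ of degree at most } n.
\]
\end{lemma}

\begin{proof}
The left-hand side is linear in $h$. So it suffices to find $n+1$ points for a single term of a Waring decomposition, and we may assume that $h=\varphi(\langle\bc,\bt\rangle)$ for a univariate polynomial $\varphi$. Let $\Lambda:\C[z]\to\C$ be the linear map with $\Lambda(z^i)=\varphi^{(i)}(0)$. Then
\[
  (g(\partial)h)(\bz)=\Lambda\bigl(g(z\bc)\bigr),
\]
because both sides are linear in $g$ and equal $\bc^{\be}\varphi^{(|\be|)}(0)$ when $g=\bt^{\be}$. If $\deg g\le n$, then $g(z\bc)=\sum_{\ell=0}^n g(\ell\bc)L_\ell(z)$, where $L_0,\ldots,L_n$ is the Lagrange basis for the nodes $0,\ldots,n$. Therefore $(g(\partial)h)(\bz)=\sum_{\ell=0}^n\Lambda(L_\ell)\,g(\ell\bc)$.
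\end{proof}

\subsection{The proof}

\begin{restated}
For all $n,w\ge1$ and $d\ge0$, every $f\in\comm(n,d,w)$ has a diagonal ROABP of individual degree $d$ and width $(n+1)\,w\,S(w^2,w)$. It also has one of width $S(w^2,w^2)\,nw^4$.
\end{restated}

\begin{proof}
Let $f=\uT M_1(x_1)\cdots M_n(x_n)\,\bv$ be a commutative ROABP of width $w$, and let $r=w^2$. Choose coefficient matrices $B_1,\ldots,B_r$, with repetition allowed, whose linear span contains all the coefficient matrices. Then $M_i(x_i)=\sum_j a_{i,j}(x_i)B_j$ for some univariates $a_{i,j}$ of degree at most $d$. Thus
\[
  f(\bx)=\uT G(\bB,\bx)\,\bv,\qquad\text{where}\quad
  G(\bt,\bx):=\prod_{i=1}^n\Bigl(\sum_{j=1}^r a_{i,j}(x_i)\,t_j\Bigr).
\]

Write $\bv=\bv_1+\cdots+\bv_q$ as in Fact~\ref{fact:split}, and fix $k\in[q]$. Lemma~\ref{lem:exp}, applied to $\bu$, $\bv_k$ and the matrices $N_j=B_j-\alpha_{k,j}I$, gives a polynomial $h_k$ in $w^2$ variables with $\DPD(h_k)\le w$. Hence $\WR(h_k)\le S(w^2,w)$. Lemma~\ref{lem:eval}, applied to $h_k$, gives a set $P_k$ of at most $(n+1)S(w^2,w)$ points, with weights $\gamma_{k,\bp}$. None of these depends on $\bx$.

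For any $\bx\in\C^n$, the polynomial $g(\bt):=G(\bal_k+\bt,\bx)$ has degree at most $n$, so
\[
  \uT G(\bB,\bx)\,\bv_k
  \;=\;\uT g(\bN)\,\bv_k
  \;=\;(g(\partial)h_k)(\bz)
  \;=\;\sum_{\bp\in P_k}\gamma_{k,\bp}\,G(\bal_k+\bp,\bx).
\]
Summing over $k$ yields
\[
  f(\bx)=\sum_{k=1}^{q}\sum_{\bp\in P_k}\gamma_{k,\bp}\,G(\bal_k+\bp,\bx).
\]
There are at most $w\,(n+1)\,S(w^2,w)$ terms, and each is a product of univariates of degree at most $d$, one in each $x_i$. This proves~\eqref{eq:new}.

For $w\ge2$, \eqref{eq:RT} follows because $(n+1)w\le nw^4$ and $S(w^2,w)\le S(w^2,w^2)$. For $w=1$, the given ROABP is already diagonal.
\end{proof}

\begin{remark}
As with the argument of~\cite{RT22}, a separation of the two models yields a polynomial that separates the two measures. Here that polynomial has a closed form. If $f$ requires diagonal width $W$, then the proof shows that for some $k$,
\[
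  h_k(\bt)=\uT\exp\Bigl(\sum_{j}t_j\,(B_j-\alpha_{k,j}I)\Bigr)\bv_k
\]
satisfies $\DPD(h_k)\le w$ and $\WR(h_k)\ge W/\bigl((n+1)w\bigr)$.
\end{remark}

\begin{example}
The elementary symmetric polynomial of degree $D$ is the $(1,D+1)$ entry of $\prod_i(I+Ax_i)$, where $A$ is the $(D+1)\times(D+1)$ matrix with ones on the superdiagonal and zeros elsewhere. The two matrices $\bB=(I,A)$ span the coefficients, and $G=\prod_i(t_1+t_2x_i)$. There is one point $\bal=(1,0)$, and $h=t_2^D/D!$ has Waring rank one. The construction returns $\sum_{\ell=0}^n\gamma_\ell\prod_i(1+\ell x_i)$, which is Ben-Or's formula.
\end{example}

\section{Open questions}

Theorem~\ref{thm:main} does not settle Question~\ref{q:roabp} or Question~\ref{q:waring}. Nor does it address the converse raised in~\cite{RT22}: would a positive answer to the first force a positive answer to the second? A smaller question concerns the factor $w$ in~\eqref{eq:new}. It arises only from counting the pieces in Fact~\ref{fact:split}, and it would be interesting to know whether it can be removed.

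\end{document}
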